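# Rational synthesis through contracts: undecidable for mean payoff, decidable for weighted reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-cooperative rational synthesis, a system commits to a strategy and must meet its objective in every equilibrium of its environment. We prove that this problem is undecidable for mean-payoff games, under both Nash and subgame-perfect equilibria, already with five environment players. This answers an open problem of Brice. We also prove that the Nash problem is decidable for weighted reachability games with any number of players, answering a question of Bruyère, Grandmont and Raskin. For parity games we show that it is PSPACE-complete. All three proofs replace equilibrium reasoning by an assume–guarantee contract to be enforced in a zero-sum game.

## 1. Problem and results

A game is played on a finite directed graph with an initial vertex, in which every vertex has a successor. Each vertex belongs to one of the players $0,\dots,k$, who chooses the next edge. Player 0 is the *system*, and the others form the *environment*. Strategies are pure and may use unrestricted memory.

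Fix a system strategy $\sigma_0$. A *Nash response* is a profile of environment strategies in which no environment player can improve by deviating alone. It is *subgame-perfect* if this holds after every history compatible with $\sigma_0$. *Rational synthesis* [8, 10] asks whether there is a $\sigma_0$ such that the outcome of every response meets the system's requirement.

### Mean payoff

Player $i$ has edge rewards $r_i$ and maximizes $\mathrm{MP}(r_i)$, the lower limit of the average reward. The system requires a payoff above a given threshold.

The case of one environment player was solved by Filiot, Gentilini and Raskin [7]. For many players, *verifying* a given finite-memory system strategy is decidable [3]. That paper also introduces the *achaotic* variant, which uses $\varepsilon$-equilibria with $\varepsilon$ as small as possible. It agrees with the ordinary problem when exact responses exist.

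Synthesis was known to be undecidable for energy games [2, 3] and for reachability with arbitrary integer weights [4]. Those objectives can detect an error of one unit, whereas mean payoff ignores all sublinear errors. Brice [2, §8.6, Open Problem 4] asks:

> Are (achaotic) Nash and subgame-perfect rational synthesis decidable in mean-payoff games?

Our main result answers every variant.

**Theorem 1.** From a two-counter machine one can compute a mean-payoff game, with five environment players and rewards in $\{-3,\dots,3\}$, such that:

1. Every system strategy has a subgame-perfect response.
2. If the machine halts, some system strategy earns 1 against every Nash response.
3. If it does not halt, every system strategy earns 0 against some subgame-perfect response.

Hence Nash and subgame-perfect rational synthesis, ordinary or achaotic, are undecidable for mean-payoff games.

### Weighted reachability

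Each player has nonnegative integer edge weights and minimizes the weight accumulated before reaching his target. The system requires a cost of at most $c$.

Bruyère, Grandmont and Raskin [4] proved that the Nash problem is in EXPTIME for one environment player. For two or more they proved EXPTIME-hardness and left decidability open.

**Theorem 2.** Nash rational synthesis for weighted reachability games is decidable for any number of players. If a solution exists, a finite-memory solution can be computed.

### Parity and Muller objectives

Here each player wins or loses, and the system must win. For parity objectives, Condurache, Filiot, Gentilini and Raskin [5] showed that the Nash problem is PSPACE-hard and in EXPTIME. These are still the bounds reported in [2].

**Theorem 3.** Nash rational synthesis is PSPACE-complete for parity, Rabin and Streett objectives, and for Muller objectives given by Boolean formulas.

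### Method

Nayak and Schmuck [12] construct secure equilibria by replacing strategy profiles and punishments with specifications of the form

$$\text{guarantee}\ \wedge\ (\text{assumption}\Rightarrow\text{objective}).$$

These specifications are enforced in zero-sum games and refined iteratively. Our contracts have a similar form but concern rational synthesis, which their paper does not address.

For Theorem 1, equilibrium conditions force the system to realize such a contract, and we prove that realizing it is undecidable. For Theorem 2 we attach numerical budgets to contracts and prove that an iterative search for the budgets terminates.

## 2. Mean payoff: proof of Theorem 1

### 2.1 Equilibria enforce a contract

Let $H$ be a finite arena with two players, Tester (she) and Simulator (he). Its edges carry integer weight vectors $(w_1,w_2,w_3)$. Put $s=w_1+w_2+w_3$. Tester's contract is

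$$\Phi:\qquad \mathrm{MP}(s)>0\ \wedge\ \Big(\bigwedge_{j=1}^3\mathrm{MP}(w_j)\ge0\ \Rightarrow\ \text{false}\Big).$$

Thus the total must have positive mean payoff, while some component has negative mean payoff.

Build a game $G(H)$ by adding vertices $g_1,\dots,g_4$ and two sinks, *good* and *bad*, each with a self-loop. Play starts at $g_1$. Player $i$ owns $g_i$ and may continue or exit.

- Continuing leads from $g_i$ to $g_{i+1}$ for $i\le3$, and from $g_4$ to the initial vertex of $H$.
- Exiting leads from $g_1,g_2,g_3$ to *good*, and from $g_4$ to *bad*.

The system owns Tester's vertices and the sinks. Player 5 owns Simulator's vertices. On edges of $H$, players $1,2,3,4$ receive $w_1,w_2,w_3,s$, respectively. The system receives 1 on the loop at *good*. All other rewards are 0.

**Lemma 1.** In $G(H)$, every system strategy has a subgame-perfect response. If Tester can enforce $\Phi$, some system strategy earns 1 against all Nash responses. Otherwise every system strategy earns 0 against some subgame-perfect response.

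*Proof.* Only one history enters $H$, so system strategies correspond to Tester strategies. Fix one, together with any strategy of player 5. They determine a play $\pi$ of $H$.

Player 5 is always indifferent, and players 1–4 move neither in $H$ nor at the sinks. So all subgames starting there are in equilibrium. Backward induction at $g_4,\dots,g_1$ completes a subgame-perfect response.

Suppose the system's strategy enforces $\Phi$, so that $\pi$ satisfies $\Phi$ whatever player 5 does. A Nash outcome cannot end in *bad*, because player 4 would gain by continuing. It cannot enter $H$, because some player $j\le3$ would have a negative payoff and would gain by exiting. So it ends in *good*.

Suppose the strategy does not enforce $\Phi$. Choose player 5's strategy so that $\pi$ violates $\Phi$. Let players 1–3 continue, and let player 4 exit exactly when $\mathrm{MP}(s)\le0$ on $\pi$. Player 4's choice is optimal. If he exits, players 1–3 get 0. If he continues, they each get at least 0, since $\Phi$ fails. Their choices are therefore optimal too. This response is subgame-perfect and gives the system 0. ∎

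It remains to prove that enforcing $\Phi$ is undecidable. Velner [13] proved undecidability for general Boolean combinations of mean-payoff conditions. His objective is a conjunction of several implications and further conditions, in at least eight dimensions, and does not have the shape Lemma 1 needs. We keep his scheme of resetting, simulating and challenging, but give a new construction for the single three-dimensional condition $\Phi$.

### 2.2 Multiplication games

A *multiplication game* is played on a finite directed multigraph with an initial vertex and a terminal vertex *end*. Every nonterminal vertex belongs to Tester or Simulator and has an outgoing edge. Edges have labels in $\{1,2,3,\frac12,\frac13\}$.

A number $x$ starts at 1 and is multiplied by the label of each edge taken. Tester wins if $x$ ever exceeds 1, or if *end* is reached with $x<1$. Otherwise Simulator wins.

The next lemma uses the prime-power encoding of counters [11]. Checking a claim by multiplying back to 1 is familiar from weighted timed games; compare [1].

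**Lemma 2.** From a two-counter machine, started with zero counters, one can compute a multiplication game with the following properties. If the machine halts, Tester can win within $N$ moves, for some $N$. Otherwise Simulator has a winning strategy.

*Proof.* Encode the counters as $x=2^{-c_1}3^{-c_2}$, with a vertex for each instruction. Unspecified labels are 1. An increment has label $\frac12$ or $\frac13$. The halting instruction has only a self-loop, labelled 2.

At an instruction "if $c_1=0$ go to $\ell$, else decrement $c_1$ and go to $\ell'$", Simulator makes one of two claims.

- **Zero.** Tester then moves to $\ell$ or challenges. A challenge leads to a Simulator vertex with a self-loop labelled 3 and an edge to *end*.
- **Positive.** This claim multiplies $x$ by 2. Tester then moves to $\ell'$ or challenges. A challenge leads to a Simulator vertex with self-loops labelled 2 and 3 and an edge to *end*.

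For the second counter, exchange 2 and 3.

If the machine does not halt, Simulator makes true claims. When challenged, he multiplies $x$ up to exactly 1 and moves to *end*. This wins.

If the machine halts, Tester challenges the first false claim. After that, the exponent in $x$ of the tested prime is never zero. Simulator must therefore reach *end* with $x\ne1$ or loop until $x>1$. If he never lies, the halting loop makes $x>1$. So Tester wins every play in finitely many moves, and König's lemma gives a uniform bound $N$. ∎

### 2.3 The arena

Fix a multiplication game. We describe $H$ as a program with finite control. Let $z\in\mathbb Z^3$ be the sum of all weight vectors so far, and let $\Sigma=z_1+z_2+z_3$. These are functions of the history and are not stored in the arena. Write $e_1,e_2,e_3$ for the unit vectors.

In a *transfer along $d$*, Simulator adds $d$ as often as he likes, one addition at a time, possibly zero times or forever. Play proceeds in rounds with the following phases.

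**Pump.** Tester adds $e_1$ as often as she likes.

**Clean.** There are four transfers, in order, along
$$e_1-e_2,\qquad e_1-e_3,\qquad e_2-e_1,\qquad e_3-e_1.$$

**Simulate.** A *checkpoint* is a pair $(u,a)$, where $u$ is a vertex of the multiplication game and $a\in\{1,2\}$. Write $b=3-a$. The first checkpoint of the round consists of the initial vertex and $a=1$.

At every checkpoint Tester may start Audit($b$). At the first checkpoint, and when $u=\textit{end}$, she may instead start Audit(3). If she starts no audit and $u=\textit{end}$, the round ends. If she starts no audit and $u\neq\textit{end}$, then:

1. The owner of $u$ chooses an edge to some $u'$, with label $q=p/r$ in lowest terms.
2. There is a transfer along $-r e_a+p e_b+(r-p)e_3$.
3. Simulator adds one *correction* $\delta\in\{-2,\dots,2\}^3$ whose coordinates sum to zero.
4. The next checkpoint is $(u',b)$.

**Audit($j$).** Simulator must repeatedly choose $l\ne j$ and add $-e_l$.

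A *step* is one addition or one control choice. **After every step, Tester may end the round.** The next round begins with Pump, and $z$ is not reset.

To obtain a finite arena, represent each step by a weighted edge into an intermediate Tester vertex, followed by a zero-weight edge that proceeds or restarts. We measure time in steps. This doubles all mean payoffs and preserves their signs.

A step changes each coordinate by at most 3 and changes $\Sigma$ by at most 1. The total $\Sigma$ increases only in Pump and decreases only in Audit. Below, $x$ is the product of the labels chosen so far in the current round.

### 2.4 When Simulator wins

**Lemma 3.** If Simulator wins the multiplication game, he can enforce $\neg\Phi$ in $H$.

*Proof.* In each round, let $K$ be the value of $\Sigma$ at the end of Pump. If $K\le0$, Simulator plays that round arbitrarily. Suppose $K>0$.

In Clean, he uses the first two transfers to lower any positive $z_2,z_3$ to zero. He uses the last two to raise any negative $z_2,z_3$ to zero. Meanwhile $z_1$ first rises and then falls to $K$. The result is $(K,0,0)$, and no step lowers a coordinate to a negative value.

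In Simulate, he follows his winning strategy, so $0<x\le1$. At checkpoints he maintains

$$z_a=\lfloor xK\rfloor,\qquad z_b=0,\qquad z_3=K-\lfloor xK\rfloor.\tag{1}$$

For a label $q=p/r$, he makes $n=\lfloor xK/r\rfloor$ additions in the transfer. We have $rn\le xK<rn+r$ and $pn\le qxK<pn+p$. Since $p,r\le3$ and $qx\le1$, after the transfer

$$0\le z_a\le2,\qquad 0\le\lfloor qxK\rfloor-z_b\le2,\qquad z_3\ge-2.$$

One correction therefore restores (1), with $a$ and $b$ exchanged and $x$ replaced by $qx$. Coordinates move monotonically during the transfer, so they stay at least $-2$.

By (1), Audit($j$) can start only with $z_j=0$. For $j=3$ this holds because $x=1$ both initially and at *end*. During the audit, Simulator always lowers the larger of the other two coordinates. That coordinate is positive whenever $\Sigma>0$.

Now consider a resulting play with $\mathrm{MP}(s)>0$. Then $\Sigma\to\infty$, so there is a last time $t_0$ at which $\Sigma\le0$. The next step raises $\Sigma$ and hence belongs to Pump. Every Pump completed after $t_0$ thus has $K>0$, and every later audit step has $\Sigma>0$.

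Consequently, after $t_0$ no step lowers a coordinate to a value below $-2$. All coordinates are bounded below, so $\mathrm{MP}(w_j)\ge0$ for every $j$. Hence $\Phi$ fails. ∎

### 2.5 When Tester wins

**Lemma 4.** If Tester wins the multiplication game within $N$ moves, she can enforce $\Phi$ in $H$.

*Proof.* For a round starting at time $t$, put

$$L=3t+1,\qquad K=6^N(16\cdot3^N+6)\,L.$$

At time $t$, all coordinates exceed $-L$, and $|\Sigma|\le t$. Tester pumps until $\Sigma=K$. She then follows her winning strategy in the simulation, subject to two rules.

- **R1.** End the round as soon as some coordinate is at most $-L$.
- **R2.** Otherwise, if Audit($j$) is available and $z_j\ge3L$, start it.

*Transfers are short.* During Clean and Simulate we have $\Sigma=K$. Until R1 applies, every coordinate therefore lies in $(-L,K+2L)$. Each addition in a transfer lowers one fixed coordinate by at least 1. So a transfer has at most $K+3L$ additions.

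*Audits succeed.* During Audit($j$), the coordinate $z_j\ge3L$ is fixed, while $\Sigma$ falls from $K$ by one per step. If $\Sigma$ reaches $L$, the other two coordinates sum to at most $-2L$. So R1 applies while $\Sigma\ge L$.

*One of the rules applies within $N$ simulated moves.* Suppose neither rule applies up to and including the checkpoint at which Tester has won the multiplication game. Then $|z_b|<3L$ at each of these checkpoints, and also $|z_3|<3L$ at the first one.

Let $\Delta_n=|z_a-xK|$ at the checkpoint after $n$ moves. Then $\Delta_0\le6L$. A transfer with label $q$ preserves $z_b+qz_a$. Keeping the indices $a,b$ fixed and writing $z'$ for the vector at the next checkpoint, we get

$$z'_b-qxK=q(z_a-xK)+z_b-qz'_a+\delta_b+q\delta_a.$$

Here $q\le3$ and $|z'_a|<3L$, so

$$\Delta_{n+1}\le3\Delta_n+3L+9L+8\le3\Delta_n+20L.$$

By induction, $\Delta_n+10L\le16\cdot3^nL$. Since $z_3=K-z_a-z_b$, each of these checkpoints satisfies

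$$|z_3-(1-x)K|\le(16\cdot3^N+3)L.\tag{2}$$

At the last one, $x\ne1$ and $6^Nx$ is an integer. Hence

$$|1-x|K\ge(16\cdot3^N+6)L.\tag{3}$$

If $x>1$, then (2) and (3) give $z_3\le-3L$, so R1 applies. Otherwise the vertex is *end* and $x<1$. Then $z_3\ge3L$, so R2 applies. Both cases contradict our supposition.

*The contract holds.* We have shown that every round ends by R1. It consists of at most $K+t$ pumping additions, at most $N+4$ transfers, at most $K$ audit steps, and $O(N+1)$ other steps. It therefore ends by time $CL$, where $C\ge1$ depends only on $N$.

At the end of each round, some coordinate is at most $-L$, and hence at most $-\text{time}/C$. There are infinitely many rounds, so $\mathrm{MP}(w_j)<0$ for some $j$.

From the end of Pump to the end of the round, $\Sigma\ge L\ge\text{time}/C$. Each addition in the following Pump raises both $\Sigma$ and the time by one, which preserves $\Sigma\ge\text{time}/C$. This inequality thus holds forever after the first Pump, and $\mathrm{MP}(s)>0$. ∎

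By Lemmas 2–4, Tester can enforce $\Phi$ exactly when the machine halts. Lemma 1 now gives the three assertions of Theorem 1. Halting is undecidable [11], so synthesis with threshold $\frac12$ is undecidable for both equilibrium notions. By assertion 1, the achaotic and ordinary problems agree on these instances. ∎

## 3. Weighted reachability: proof of Theorem 2

Player $i$ has weights $w_i\ge0$ and a target set $R_i$. His cost is $\infty$ if $R_i$ is never reached. By recording the visited targets in the vertices, we may assume that $R_i$ is closed under successors and that $w_i=0$ on edges from $R_i$.

### 3.1 Values

Fix $\sigma_0$ and consider the tree of histories compatible with it. For a node $h$ and $i\ge1$, let $\mathrm{val}_i(h)\in\mathbb N\cup\{\infty\}$ be the least bound on his remaining cost that $i$ can guarantee from $h$ in this tree. By König's lemma, it is finite exactly when $i$ can force a visit to $R_i$. We need two standard facts.

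**(F1)** *A branch is the outcome of a Nash response if and only if, at each of its nodes $h$ owned by a player $i\ge1$, the remaining cost of $i$ is at most $\mathrm{val}_i(h)$.*

If the inequality fails, $i$ profits by switching to an optimal strategy at $h$.

Conversely, let everyone follow the branch and punish the first deviator. Suppose $i$ deviates from $h$ to a child $h'$. He cannot force the open objective "remaining cost $<\mathrm{val}_i(h')$". By determinacy of open games, the others can prevent it. His cost from $h$ is then at least $w_i(h,h')+\mathrm{val}_i(h')\ge\mathrm{val}_i(h)$.

Next, at each node of $i$ with finite value, fix a *recommended child*. It is the first move of an optimal strategy that, among optimal strategies, minimizes the worst-case number of steps to $R_i$.

**(F2)** *Suppose $\mathrm{val}_i(h)<\infty$. Suppose a branch through $h$ takes, from $h$ on, the recommended child at every node of $i$ with finite value. Then from $h$ on, each edge lowers $\mathrm{val}_i$ by at least its $w_i$-weight, and the branch reaches $R_i$.*

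To see this, restrict a step-minimal optimal strategy to the next node. This gives the first assertion. It also shows that, outside $R_i$, the pair (value, minimal number of steps) decreases lexicographically.

### 3.2 Contracts with budgets

A *contract* is a triple $\kappa=(v,\beta,P)$. Here $v$ is a vertex, $P\subseteq\{1,\dots,k\}$, and each player has a *budget* $\beta_i\in\{-1\}\cup\mathbb N\cup\{\infty\}$, with $\beta_0$ finite. A system strategy from $v$ *fulfils* $\kappa$ if:

- **(G)** for each $i\in P$, the value $\mathrm{val}_i(v)$ is finite and at most $\beta_i$;
- **(A)** every Nash outcome with $\mathrm{cost}_i\le\beta_i$ for all $i\ge1$ has $\mathrm{cost}_0\le\beta_0$.

A contract is *feasible* if some strategy fulfils it. The synthesis problem asks whether $(v_0,(c,\infty,\dots,\infty),\emptyset)$ is feasible, where $v_0$ is the initial vertex.

For $i\ge1$, write $\kappa[i:=m]$ for $\kappa$ with $\beta_i$ replaced by $m$. Two monotonicity properties hold.

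- **(M1)** If $i\notin P$, lowering $\beta_i$ preserves fulfilment.
- **(M2)** If $i\in P$ and $m\in\mathbb N$, a strategy fulfils $\kappa[i:=m]$ exactly when it fulfils $\kappa[i:=\infty]$ and $\mathrm{val}_i(v)\le m$.

The first is immediate. The second holds because every Nash outcome has $\mathrm{cost}_i\le\mathrm{val}_i(v)$.

We now define a zero-sum game on contracts between Prover and Challenger. It is a quantitative version of the construction in [5]. At $(v,\beta,P)$:

- If the system owns $v$, Prover chooses a successor $u$.
- If $i\ge1$ owns $v$, Prover may make an *offer* $(u^*,y)$, and must do so if $i\in P$. Here $u^*$ is a successor and $y\in\mathbb N\cup\{\infty\}$ satisfies $y\le\beta_i$. The offer sets $\beta_i:=y$. Challenger then chooses a successor $u$. Afterwards $i\in P$ exactly when an offer was made and *accepted*, meaning $u=u^*$.

Play moves to $u$, and each $\beta_j$ becomes $\max(-1,\beta_j-w_j(v,u))$. Prover loses immediately at a position where some $i\in P$ has $\beta_i=-1$.

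In an infinite play, player $j$ is *within budget* if $\beta_j$ is always $\infty$, or if $R_j$ is reached and $\beta_j$ is never $-1$. Equivalently, his cost is at most his initial budget, and his remaining cost at each offer to him is at most the amount offered. Prover wins an infinite play if:

- **(W1)** every player who stays in $P$ from some time on reaches his target;
- **(W2)** if all environment players are within budget, so is the system.

Budgets never increase and targets are never left. So deleting a finite prefix does not affect these conditions.

**Lemma 5.** Prover wins from $\kappa$ if and only if $\kappa$ is feasible. More precisely:

(a) A winning Prover strategy induces a system strategy that fulfils $\kappa$.

(b) If $\sigma_0$ fulfils $\kappa$, the following *canonical strategy* wins. Prover follows $\sigma_0$. At a node $h$ of $i\ge1$, she makes an offer exactly when $\mathrm{val}_i(h)$ is finite and at most $\beta_i$. She offers the recommended child and the amount $\mathrm{val}_i(h)$.

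(c) In (b), each contract reached is fulfilled by the corresponding continuation of $\sigma_0$.

*Proof.* (a) Suppose $i$ is initially in $P$, or receives an offer. By accepting all offers from then on, he stays in $P$. His budget then never becomes $-1$, and he reaches $R_i$ by (W1). This proves (G). It also shows that $\mathrm{val}_i(h)\le y$ whenever the amount $y$ is offered to $i$ at $h$.

Now take a Nash outcome satisfying the hypothesis of (A). By (F1), all environment players are within budget. So (W2) gives $\mathrm{cost}_0\le\beta_0$.

(b) By (G) and (F2), every $i\in P$ always has a finite value that is at most his current budget. So the strategy is legal and never loses immediately. Fact (F2) also gives (W1).

Suppose all environment players are within budget. At a node $h$ of $i$, his remaining cost is at most his budget after the offer stage. That budget is at most $\mathrm{val}_i(h)$, whether or not an offer was made. By (F1) the play is a Nash outcome, and (A) gives (W2).

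(c) The canonical strategy remains winning from each position it reaches. Apply (a). ∎

### 3.3 Bounding the offers

The contract game is infinite, because a player with budget $\infty$ can be offered any amount. Call such a player *free*. We decide feasibility by induction on the number of free players.

Fix an input contract. Let $Q$ be the finite set of contracts with the same free players whose finite budgets are at most the input's largest finite budget. The only moves that leave $Q$ are finite offers to free players, which we call *pricing offers*.

A pricing offer is *good* if every contract that can result from it is feasible. These contracts have fewer free players, so goodness is decidable by induction. In the base case there are no pricing offers.

For $n\in\mathbb N$, restrict the game on $Q$ by allowing only pricing offers of amount at most $n$. Such an offer ends the play, and Prover then wins exactly when it is good. This is a finite game with an $\omega$-regular winning condition. Its winning region $W_n\subseteq Q$ and finite-memory winning strategies are computable [6]. By Lemma 5, all contracts in $W_n$ are feasible.

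For a feasible $\kappa=(v,\beta,P)\in Q$ and a free player $i\in P$, define

$$m(\kappa,i)=\min\{m\in\mathbb N:\ \kappa[i:=m]\text{ is feasible}\}.$$

This number exists by (M2). By induction, it can be computed by trying $m=0,1,\dots$ in turn.

Let $w_{\max}$ be the largest edge weight. The algorithm computes $W_0,W_1,\dots$ and stops at the first $n$ such that

$$n\ge m(\kappa,i)+w_{\max}\quad\text{for all }\kappa=(v,\beta,P)\in W_n\text{ and all free }i\in P.\tag{4}$$

It stops because $Q$ is finite and $m(\kappa,i)$ does not depend on $n$.

**Lemma 6.** If (4) holds, then $W_n$ contains every feasible contract in $Q$.

*Proof.* Suppose $\sigma_0$ fulfils some $\kappa\in Q\setminus W_n$, and play the canonical strategy.

Suppose that, wherever this strategy makes its first pricing offer, some good pricing offer of amount at most $n$ is available. Substituting these offers would win the restricted game, contrary to $\kappa\notin W_n$.

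So there is a node $h$ at which the strategy makes its first pricing offer, say $(u^*,y)$ to player $i$, and at which no good pricing offer of amount at most $n$ exists. The canonical offer is good by Lemma 5(c). Hence $y=\mathrm{val}_i(h)>n\ge0$. In particular, the last vertex $v$ of $h$ is outside $R_i$.

Let $\kappa'\in Q$ be the contract obtained by accepting this offer and then resetting $\beta_i$ to $\infty$. By Lemma 5(c) and (M2), the continuation of $\sigma_0$ after $hu^*$ fulfils $\kappa'$.

We claim that $\kappa'\notin W_n$. Otherwise (4) gives

$$y':=m(\kappa',i)+w_i(v,u^*)\le n<y.$$

Accepting the offer $(u^*,y')$ leads to the feasible contract $\kappa'[i:=m(\kappa',i)]$. Each refusal leads to a feasible contract by (M1), because $y'<y$. So this offer is good, contrary to the choice of $h$.

We can therefore repeat the argument from $\kappa'$, forever. This gives an infinite branch of the tree of $\sigma_0$ with infinitely many chosen nodes $h$.

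The canonical strategy makes a pricing offer at every node whose owner is free and has finite value. So every such node on the branch is a chosen node, and the branch takes its recommended child.

Some free player $i$ owns infinitely many chosen nodes. They all lie outside $R_i$, so the branch never reaches $R_i$. This contradicts (F2), applied at the first of them. ∎

Thus $W_n$ decides feasibility on $Q$, which completes the induction. To obtain a finite-memory solution, follow a finite-memory winning strategy of the restricted game. After a pricing offer, switch to one of finitely many strategies computed by induction. This proves Theorem 2. ∎

## 4. Parity and Muller objectives: proof of Theorem 3

Let each objective $\Omega_i$ be a Boolean formula over statements "vertex $v$ occurs infinitely often". All the objectives in Theorem 3 have such formulas of polynomial size. The game below is essentially that of [5]. The improvement comes from solving it one layer at a time.

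Positions are triples $(v,D,P)$ with $P\subseteq D\subseteq\{1,\dots,k\}$, and both sets start empty. Prover moves for the system, and Challenger moves for the environment.

At a vertex of $i\ge1$, Prover may first recommend a successor if $i\notin D$. She must do so if $i\in P$, and cannot if $i\in D\setminus P$. A recommendation puts $i$ into $D$, and afterwards $i\in P$ exactly when it is followed.

The pair $(D,P)$ changes at most $2k$ times. Prover wins if, for its final value, the play satisfies

$$\bigwedge_{i\in P}\Omega_i\ \wedge\ \Big(\bigwedge_{i\in D}\Omega_i\Rightarrow\Omega_0\Big).\tag{5}$$

The argument for (F1), now using Borel determinacy, characterizes Nash outcomes. A branch is one exactly when it is won by every environment player who can force a win from one of his own nodes on it.

Suppose Prover has a winning strategy. A player who receives a recommendation can force a win by following all recommendations. So every Nash outcome satisfies $\Omega_i$ for all $i\in D$, and hence satisfies $\Omega_0$.

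Conversely, let $\sigma_0$ be a solution. Prover follows it. At the first node of $i$ from which he can force a win, she starts recommending the moves of a fixed winning strategy for him. Everyone who stays in $P$ wins. If everyone in $D$ wins, the play is a Nash outcome and satisfies $\Omega_0$. So (5) holds.

To solve this game, fix $(D,P)$. The positions with this pair form a game of polynomial size, with polynomially many exits to other pairs. Evaluate the exits recursively, one at a time, reusing space and storing one bit per exit. Replace them by winning or losing sinks.

What remains is a game whose winning condition is a polynomial-size Boolean formula over the vertices visited infinitely often. Such games are solvable in polynomial space [9]. The recursion depth is at most $2k+1$, so the whole algorithm uses polynomial space.

PSPACE-hardness holds for parity objectives by [5], and these translate polynomially into each of the other classes. ∎

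## 5. What remains open

Theorem 1 does not cover two to four environment players, or the variant in which the system must use finite memory. Theorem 2 establishes decidability for Nash responses but does not determine the exact complexity.
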